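\documentclass[a4paper,12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{thmtools,thm-restate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\db}{d_\mathrm{B}}
\newcommand{\dht}{d_\mathrm{HT}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\row}{\mathrm{row}}

\title[Stability for the persistent homotopy type distance]{A Short Proof of Stability for the Persistent Homotopy Type Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

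\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Frosini, Landi and M\'emoli that the persistent homotopy type distance $\dht$ between two continuous functions on compact polyhedra bounds the bottleneck distance between their persistence diagrams. Following Bauer and Lesnick, we match the two diagrams through a third one. We show that the required estimates are instances of the Frobenius rank inequality, read once along vertical lines and once along horizontal lines. The argument applies directly to infinite diagrams. It uses no interval decomposition, interpolation, marriage theorem or approximation by finite modules, and it assumes no earlier stability theorem.
\end{abstract}

\maketitle

\section{Introduction}

The persistence diagram $D_k(\p)$ of a function $\p:X\to\R$ records the levels at which homology classes of degree $k$ appear and disappear in the sublevel sets of $\p$. Cohen-Steiner, Edelsbrunner and Harer \cite{CEH} showed that, for tame continuous functions on one compact polyhedron, the bottleneck distance $\db$ between the diagrams is at most the uniform distance between the functions. In order to compare functions whose domains are only homotopy equivalent, Frosini, Landi and M\'emoli defined the persistent homotopy type distance $\dht$. Their main result is the following.

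\begin{restatable}[Frosini, Landi and M\'emoli \cite{FLM}]{thm}{mainthm}\label{thm:main}
If $\p_X:X\to\R$ and $\p_Y:Y\to\R$ are continuous functions on compact polyhedra, then for every integer $k\ge 0$
$$\db\big(D_k(\p_X),D_k(\p_Y)\big)\le \dht\big((X,\p_X),(Y,\p_Y)\big).$$
\end{restatable}

The proof in \cite{FLM} checks that the two persistence modules are interleaved and then invokes the algebraic stability theorem for $q$-tame modules \cite{CCGGO,CdSGO}. Nearly all the difficulty lies in that theorem, since it is what produces a matching.

In this paper we prove Theorem~\ref{thm:main} from the definitions. The number of points of a diagram on a vertical or horizontal ray is a difference of two ranks. The Frobenius inequality compares such differences. Once the counts on a line have been compared, the points on that line can be matched by listing them in order.

\subsection*{Earlier proofs of algebraic stability}
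The proofs in \cite{CCGGO,CdSGO} join the two modules by a path of modules, follow the diagrams along it by means of a box lemma, and use a compactness argument. Bauer and Lesnick \cite{BL15} construct an explicit matching for pointwise finite-dimensional modules, starting from their decomposition into intervals \cite{CB}, and deduce the $q$-tame case in a further step. Bjerkevik \cite{Bj} also starts from interval decompositions, and obtains the matching from a matrix estimate and Hall's marriage theorem. The recent proof of Moy \cite{Moy} reduces a matrix between finite sums of interval modules, and then passes by approximation to locally finite and to $q$-tame modules. The arguments of \cite{ST,GM,KS} concern finite complexes or modules with finite barcodes.

These finiteness and decomposability assumptions matter for Theorem~\ref{thm:main}. Already a Lipschitz function on a segment can have a module with no interval decomposition (Example~\ref{ex:cantor}).

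\subsection*{Relation to induced matchings}
The closest earlier work is that of Bauer and Lesnick, and the plan of our matching is theirs \cite{BL15}: pass through the image of a morphism, and match in order the points with a common birth, and then those with a common death. In the last section of \cite{BL20} they also describe barcodes, and the matchings induced by monomorphisms and epimorphisms, by means of ranks. That description is built on the sets $\{1,\dots,\dim V_t\}$, for modules $V$ that are pointwise finite-dimensional.

Our contribution is a shorter justification of this plan, which works at once in the required generality. The inequalities \eqref{eq:col} and \eqref{eq:row} below give both the existence of the matching and the bound on its cost. They replace the decomposition theorem and the structure theorem for submodules and quotients. They involve only maps between distinct levels, so no passage from finite-dimensional to $q$-tame modules is needed.

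\subsection*{Organization of the paper}
Section~\ref{sec:setting} contains the definitions and an example. Section~\ref{sec:stability} contains the entire proof, including the existence of the diagrams. Section~\ref{sec:discussion} comments on the scope of the argument.

\section{Mathematical setting}\label{sec:setting}

Vector spaces are taken over a fixed field, and $H_k$ is singular homology with coefficients in that field. For a continuous function $\p_X:X\to\R$ we write $X^t:=\p_X^{-1}((-\infty,t])$. Elements of multisets are always counted with multiplicity, and $\N=\{0,1,2,\dots\}$.

\begin{defn}[\cite{FLM}]
Let $\alpha\ge0$. A continuous map $f:X\to Y$ is an \emph{$\alpha$-map} if $\p_Y\circ f\le\p_X+\alpha$. Two $\alpha$-maps $f:X\to Y$ and $g:Y\to X$ form a \emph{pair of $\alpha$-homotopy equivalences} if $g\circ f$ is homotopic to $\id_X$, and $f\circ g$ to $\id_Y$, through $2\alpha$-maps. The distance $\dht\big((X,\p_X),(Y,\p_Y)\big)\in[0,\infty]$ is the infimum of the $\alpha$ for which such a pair exists.
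\end{defn}

A \emph{persistence module} $V$ is a functor from the ordered set $\R$ to vector spaces. We call the maps $V_s\to V_t$, for $s\le t$, its \emph{structure maps}. A \emph{morphism} $F:V\to W$ is a family of linear maps $F_t:V_t\to W_t$ commuting with the structure maps. The module $V$ is \emph{$q$-tame} if
$$r_V(s,t):=\rk(V_s\to V_t)$$
is finite whenever $s<t$.

\begin{defn}\label{def:diagram}
The \emph{persistence diagram} of a $q$-tame module $V$ is the multiset $D(V)$ of points $(b,d)$, with $-\infty\le b<d\le\infty$, such that
\begin{equation}\label{eq:quadrant}
r_V(s,t)=\#\{(b,d)\in D(V):\ b<s,\ d>t\}
\end{equation}
for all real $s<t$ outside some countable set. We write $D_k(\p_X)$ for the diagram of the module $t\mapsto H_k(X^t)$.
\end{defn}

Proposition~\ref{prop:lines} and Lemma~\ref{lem:tame} show that these diagrams are well defined. Formula \eqref{eq:quadrant} is the familiar counting property of the diagrams of \cite{CEH,CDFFL,CdSGO}, so by uniqueness these are the diagrams considered in \cite{FLM}.

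\begin{defn}
An \emph{$\alpha$-matching} between two diagrams is a partial bijection such that matched points differ by at most $\alpha$ in each coordinate, and every unmatched point $(b,d)$ has $d-b\le2\alpha$. Equal infinite coordinates are regarded as differing by $0$. The \emph{bottleneck distance} $\db$ is the infimum of the $\alpha$ for which an $\alpha$-matching exists.
\end{defn}

The following example is not used in the proof. It shows that the modules in Theorem~\ref{thm:main} need not decompose, by a cardinality argument like the one for Webb's example in \cite{CdSGO}.

\begin{ex}\label{ex:cantor}
Let $\p_X$ be the distance to the Cantor set on $X=[0,1]$, and let $V_t=H_0(X^t)$. Then $V_0$ has uncountable dimension, while $V_t$ has finite dimension for $t>0$. Finitely many distinct points of the Cantor set lie in distinct components of $X^t$ for small $t$, so every non-zero element of $V_0$ survives to some $V_{1/n}$. If $V$ were a direct sum of interval modules, each interval containing $0$ would therefore contain some $1/n$. There would be only countably many such intervals, a contradiction.
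\end{ex}

\section{Stability of persistence diagrams with respect to $\dht$}\label{sec:stability}

\subsection{Preliminaries}

\subsubsection{Ranks and sorted lists}
We need two standard elementary facts.

\begin{lem}[Frobenius inequality]\label{lem:frob}
Let $A\to B\to C\to D$ be linear maps, with $B\to C$ of finite rank. Then
$$\rk(B\to D)-\rk(A\to D)\le\rk(B\to C)-\rk(A\to C).$$
\end{lem}

\begin{proof}
The map $C\to D$ induces a surjection from $\im(B\to C)/\im(A\to C)$ onto $\im(B\to D)/\im(A\to D)$.
\end{proof}

\begin{lem}\label{lem:sort}
Let $-\infty\le c<\infty$ and $\eps\ge0$. Let $P,Q$ be multisets in $(c,\infty]$, and let $P(t),Q(t)$ be the numbers of their elements greater than $t$. Suppose that
$$P(t+\eps)\le Q(t)\le P(t)<\infty$$
for all $t$ in a dense subset of $(c,\infty)$. Then there is an injection $\sigma:Q\to P$, with $q\le\sigma(q)\le q+\eps$ for all $q$, whose image contains every element of $P$ greater than $c+\eps$.
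\end{lem}

\begin{proof}
Only finitely many elements exceed any $t>c$, so we can list $P$ as $p_1\ge p_2\ge\cdots$ and $Q$ as $q_1\ge q_2\ge\cdots$. If a list is finite, continue it with copies of $c$. For $t$ in the dense set, the hypothesis gives
$$p_n>t+\eps\ \Longrightarrow\ q_n>t\ \Longrightarrow\ p_n>t.$$
Hence $q_n\le p_n\le q_n+\eps$. Set $\sigma(q_n)=p_n$ whenever $q_n>c$. If $p_n$ is missed, then $q_n=c$ and so $p_n\le c+\eps$.
\end{proof}

\subsubsection{Reading a diagram along lines}
Let $V$ be $q$-tame, and put $V_{-\infty}=V_\infty=0$. The function $r_V(s,t)$ is non-decreasing in $s$ and non-increasing in $t$. For real $s$ and $t$, denote its jumps in the two variables by
\begin{align*}
\col_V(b,t)&:=r_V(b^+,t)-r_V(b^-,t) &&(-\infty\le b<t),\\
\row_V(s,d)&:=r_V(s,d^-)-r_V(s,d^+) &&(s<d\le\infty).
\end{align*}
The superscripts indicate one-sided limits. A limit from the left at $-\infty$, or from the right at $\infty$, means the value at that point, which is $0$.

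The next proposition concerns a single module and is well known in substance \cite{CDFFL,CdSGO}. We prove it to keep the paper self-contained.

\begin{prop}\label{prop:lines}
A $q$-tame module $V$ has exactly one persistence diagram. Moreover, for all real $s,t$ outside a countable set, all $b<t$ and all $d>s$,
\begin{enumerate}
\item $\col_V(b,t)$ is the number of points of $D(V)$ on $\{b\}\times(t,\infty]$;
\item $\row_V(s,d)$ is the number of points of $D(V)$ on $[-\infty,s)\times\{d\}$.
\end{enumerate}
\end{prop}

\begin{proof}
The counts in \eqref{eq:quadrant} are finite, so taking one-sided limits there gives (1) and (2). Statement (1) determines the diagram on every vertical line, which proves uniqueness.

For existence, apply Lemma~\ref{lem:frob} to $V_{s'}\to V_s\to V_t\to V_{t'}$ and let $s'\uparrow b$, $s\downarrow b$. This shows that $\col_V(b,\cdot):(b,\infty)\to\N$ is non-increasing. Define the multiplicity of $(b,d)$ to be the drop of this function at $d$ if $d<\infty$, and its limit at infinity if $d=\infty$. The line with abscissa $b$ carries countably many points, and it carries none unless the monotone function $r_V(\cdot,t)$ jumps at $b$ for some rational $t>b$. Thus the set $E$ of coordinates of all the points is countable. By construction, (1) holds for $t\notin E$. If also $s\notin E$ and $s<t$, then $\col_V(s,t)=0$. Hence $r_V(s,t)$ is the sum of the jumps $\col_V(b,t)$ over $-\infty\le b<s$, which is \eqref{eq:quadrant}.
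\end{proof}

\subsection{Matching diagrams via the Frobenius inequality}

The following proposition is the main step.

\begin{prop}\label{prop:match}
Let $F:V\to W$ be a morphism of $q$-tame modules, and let $\eps\ge0$. Suppose that there are linear maps $G_t:W_t\to V_{t+\eps}$ such that $G_t\circ F_t$ and $F_{t+\eps}\circ G_t$ are structure maps for all $t\in\R$. Then there are a diagram $M$ and injections
\begin{align*}
i&:M\to D(V), & i(b,d)&=(b,d')\quad\text{with } d\le d'\le d+\eps,\\
j&:M\to D(W), & j(b,d)&=(b',d)\quad\text{with } b-\eps\le b'\le b,
\end{align*}
each of which misses only points $(b,d)$ with $d-b\le\eps$.
\end{prop}

\begin{proof}
The images $U_t:=F_t(V_t)$ form a submodule $U$ of $W$. It is $q$-tame, and $r_U(s,t)=\rk(V_s\to W_t)$. Let $M:=D(U)$.

\emph{Vertical lines.} For $s'<s<t$ consider
$$V_{s'}\longrightarrow V_s\longrightarrow V_t\xrightarrow{\ F_t\ }W_t\xrightarrow{\ G_t\ }V_{t+\eps}.$$
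Apply Lemma~\ref{lem:frob} with the first arrow as $A\to B$, and with each of the last two arrows as $C\to D$. We get
$$r_V(s,t+\eps)-r_V(s',t+\eps)\le r_U(s,t)-r_U(s',t)\le r_V(s,t)-r_V(s',t).$$
Letting $s'\uparrow b$ and $s\downarrow b$ gives, for all $b<t$,
\begin{equation}\label{eq:col}
\col_V(b,t+\eps)\le\col_U(b,t)\le\col_V(b,t).
\end{equation}
By Proposition~\ref{prop:lines}(1), this is the hypothesis of Lemma~\ref{lem:sort} for $c=b$, where $P$ and $Q$ are the ordinates of the points of $D(V)$ and $M$ with abscissa $b$. The resulting injections, one for each $b$, define $i$.

\emph{Horizontal lines.} For $s<t<t'$ consider
$$W_{s-\eps}\xrightarrow{\ G_{s-\eps}\ }V_s\xrightarrow{\ F_s\ }W_s\longrightarrow W_t\longrightarrow W_{t'}.$$
Apply Lemma~\ref{lem:frob} with each of the first two arrows as $A\to B$, and with the last arrow as $C\to D$. After rearranging, we get
$$r_W(s-\eps,t)-r_W(s-\eps,t')\le r_U(s,t)-r_U(s,t')\le r_W(s,t)-r_W(s,t').$$
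Letting $t\uparrow d$ and $t'\downarrow d$ gives, for all $s<d$,
\begin{equation}\label{eq:row}
\row_W(s-\eps,d)\le\row_U(s,d)\le\row_W(s,d).
\end{equation}
By Proposition~\ref{prop:lines}(2), this is the hypothesis of Lemma~\ref{lem:sort} for $c=-d$, where $P$ and $Q$ are the negatives of the abscissas of the points of $D(W)$ and $M$ with ordinate $d$. The resulting injections, one for each $d$, define $j$.
\end{proof}

\subsection{From homotopy equivalences to matchings}

Compactness enters only through the following known fact, which we include with its usual proof \cite{CDFFL,CdSGO}.

\begin{lem}\label{lem:tame}
If $\p_X$ is a continuous function on a compact polyhedron $X$, then the module $t\mapsto H_k(X^t)$ is $q$-tame.
\end{lem}

\begin{proof}
Let $s<t$. By uniform continuity, $X$ has a finite triangulation such that $\p_X$ varies by less than $t-s$ on each closed simplex. The union $L$ of the closed simplices meeting $X^s$ satisfies $X^s\subseteq L\subseteq X^t$. So $H_k(X^s)\to H_k(X^t)$ factors through the finite-dimensional space $H_k(L)$.
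\end{proof}

It remains to restrict the maps and homotopies to sublevel sets, as is done in \cite{FLM}.

\mainthm*

\begin{proof}
It is enough to construct an $\alpha$-matching from any pair $(f,g)$ of $\alpha$-homotopy equivalences. Put
$$V_t:=H_k(X^t),\qquad W_t:=H_k(Y^{t+\alpha}),\qquad \eps:=2\alpha.$$
Both modules are $q$-tame by Lemma~\ref{lem:tame}. We have $D_k(\p_X)=D(V)$, and by \eqref{eq:quadrant} the diagram $D_k(\p_Y)$ is $D(W)$ translated by $(\alpha,\alpha)$.

Since $f(X^t)\subseteq Y^{t+\alpha}$ and $g(Y^{t+\alpha})\subseteq X^{t+2\alpha}$, the restrictions of $f$ induce a morphism $F:V\to W$, and those of $g$ induce maps $G_t:W_t\to V_{t+\eps}$. The homotopy from $g\circ f$ to $\id_X$ carries $X^t\times[0,1]$ into $X^{t+2\alpha}$. The homotopy from $f\circ g$ to $\id_Y$ carries $Y^{t+\alpha}\times[0,1]$ into $Y^{t+3\alpha}$. Hence $G_t\circ F_t$ and $F_{t+\eps}\circ G_t$ are structure maps, and Proposition~\ref{prop:match} provides $M$, $i$ and $j$.

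For each point $(b,d)$ of $M$, match
$$i(b,d)=(b,d')\in D_k(\p_X)\quad\text{with}\quad j(b,d)+(\alpha,\alpha)=(b'+\alpha,d+\alpha)\in D_k(\p_Y).$$
This is a partial bijection because $i$ and $j$ are injective. Since $b-2\alpha\le b'\le b$ and $d\le d'\le d+2\alpha$, matched points differ by at most $\alpha$ in each coordinate. An unmatched point corresponds to a point missed by $i$ or $j$, so its two coordinates differ by at most $2\alpha$.
\end{proof}

\section{Discussion}\label{sec:discussion}

The proof uses only that $H_k$ is a homotopy invariant functor with finite-dimensional values on finite complexes. It therefore holds equally for \v{C}ech homology, which is the choice made in \cite{CDFFL}. It also separates the roles of the two homotopies in the definition of $\dht$: the one on $X$ controls deaths through \eqref{eq:col}, and the one on $Y$ controls births through \eqref{eq:row}.

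After one module is shifted by $\alpha$, Proposition~\ref{prop:match} applies to any two $\alpha$-interleaved $q$-tame modules. The last paragraph of the proof then gives an $\alpha$-matching between their diagrams. This recovers in full the algebraic stability theorem for $q$-tame modules invoked in \cite{FLM}, with the value $\alpha$ itself attained and without taking a limit of matchings.

Like Theorem~\ref{thm:main}, our argument concerns diagrams, and does not distinguish open from closed endpoints of bars. For pointwise finite-dimensional modules, the induced matching theorem of \cite{BL15} keeps track of that finer information as well.

\end{document}
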